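\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Type II blow-up rates]{Type II blow-up for the energy-critical wave equation with an inverse-square potential: all potential strengths and a sharp criterion for the rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct one-bubble type II blow-up solutions of
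$$\partial_t^2u-\Delta u+\frac{\alpha}{|x|^2}u=u^5,\qquad x\in\R^3,$$
with rate $\lambda(t)=t^{-1-\nu}$ for every $\alpha>-\frac14$ and every $\nu>0$. For $\alpha\ne\frac{15}4$ we also determine which rates occur for radial solutions, among all $\lambda$ such that $1/\lambda$ is convex and doubling and $t\lambda\to\infty$. They are exactly those with $\int_0(t\lambda(t))^{-\sqrt{1+4\alpha}}\,dt/t<\infty$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the focusing equation
\begin{equation}\label{NLW}
\partial_t^2u-\Delta u+\frac{\alpha}{r^2}u=u^5,\qquad x\in\R^3,\quad r=|x|,\quad \alpha>-\tfrac14. \tag{NLWp}
\end{equation}
Let $\cL_\alpha$ be the Friedrichs extension of $-\Delta+\alpha r^{-2}$. By Hardy's inequality, $\alpha>-\frac14$ is exactly the range in which its quadratic form is equivalent to $\|\nabla u\|_{L^2}^2$. An \emph{energy solution} is a distributional solution such that $(u,\partial_tu)$ is continuous in time with values in $\dot H^1\times L^2$. With $\beta=\sqrt{1+4\alpha}$, the radial ground state is
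$$W_\alpha(r)=(3\beta^2)^{\frac14}\Big(\frac{r^{\beta-1}}{1+r^{2\beta}}\Big)^{\frac12}.$$

A blow-up solution is of type II if it stays bounded in $\dot H^1\times L^2$. Soliton resolution describes radial type II solutions as sums of rescaled ground states and a radiation term. See \cite{DKM13} for $\alpha=0$, and \cite{LMZ22} for certain other $\alpha$. It does not say which rates of concentration occur. We study this question for one bubble. Put
$$\mathbf e[u]=(\partial_tu)^2+|\nabla u|^2+r^{-2}u^2+u^6.$$

\begin{definition}
A rate $\lambda$ is \emph{admissible} if, for small $t>0$, the scale $\mu=1/\lambda$ is positive, $C^1$ and convex, $\mu(2t)\lesssim\mu(t)$, and $\mu(t)/t\to0$ as $t\to0$. A \emph{one-bubble solution with rate $\lambda$} is an energy solution on some interval $(0,t_0]$, bounded in $\dot H^1\times L^2$, such that
\begin{equation}\label{bubble}
u(t,x)=\lambda^{\frac12}(t)W_\alpha(\lambda(t)x)+\eta(t,x),\qquad \lim_{t\to0^+}\int_{|x|<t}\mathbf e[\eta]\,dx=0.
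\end{equation}
\end{definition}

For $\alpha=0$, Krieger, Schlag and Tataru \cite{KST09} obtained the rates $t^{-1-\nu}$ with $\nu>\frac12$, and Krieger and Schlag \cite{KS14} reached all $\nu>0$. Oscillating rates with $\nu>3$ were found in \cite{DHKS14}, and solutions with several collapsing solitons in \cite{Kad26}. For dimensions $4$ and $5$ see \cite{HR12,Jen17,Sa24}. The closest work is that of Wang \cite{Wan24}, who constructed one-bubble solutions of \eqref{NLW} with rate $t^{-1-\nu}$ when
$$-\tfrac14+\tfrac1{16}<\alpha<\tfrac{15}4,\qquad \nu>\tfrac1{2\beta},$$
and left open whether such solutions exist for $\alpha\ge\frac{15}4$. We remove all three restrictions and give a necessary and sufficient condition on the rate.

\begin{theorem}[main theorem]\label{main}
Let $\alpha>-\frac14$ and $\delta>0$.
\begin{itemize}
\item[(i)] For every $\nu>0$ there is a one-bubble solution with rate $\lambda(t)=t^{-1-\nu}$ which blows up only at $r=t=0$ and satisfies
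\begin{equation}\label{ext}
\int_{|x|\ge t}\mathbf e[u]\,dx<\delta,\qquad 0<t\le t_0.
\end{equation}
\item[(ii)] Let $\alpha\neq\frac{15}4$ and let $\lambda$ be admissible. A radial one-bubble solution with rate $\lambda$ exists if and only if
\begin{equation}\label{crit}
\int_0\big(t\lambda(t)\big)^{-\beta}\,\frac{dt}t<\infty.
\end{equation}
In that case it can be chosen to blow up only at $r=t=0$ and to satisfy \eqref{ext}.
\end{itemize}
\end{theorem}

\begin{remark}[on the criterion]
For $\alpha\ne\frac{15}4$ and $p>0$, the rate $t^{-1}|\log t|^p$ occurs for a radial solution if and only if $p>1/\beta$. The rates $t^{-1-\nu}e^{-\ep_0\sin\log t}$ of \cite{DHKS14} occur for every $\nu>0$, if $|\ep_0|$ is small in terms of $\nu$.
\end{remark}

\begin{remark}[on the lower bound of $\alpha$]
We use no well-posedness theory for \eqref{NLW}. When $\alpha>-\frac14+\frac1{25}$, our solutions lie in $L^5_tL^{10}_x\cap L^8_{t,x}$ on compact time intervals, so they belong to the class of \cite{MMZ20}.
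\end{remark}

\begin{remark}[on $\alpha\ge\frac{15}4$]
For $\alpha=\frac{15}4$ the solutions in (i) are not radial. Condition \eqref{crit} is still necessary for radial solutions at this value, but we do not decide which rates they attain. We claim no regularity beyond the energy space. For equivariant wave maps of degree at least $2$, which correspond to $\alpha\ge\frac{15}4$, blow-up with smooth radiation is impossible \cite{JYZ26}.
\end{remark}

The proof has the following steps.
\begin{itemize}
\item[Step 1.] An affine scale is realized by an explicit self-similar solution. We replace $\mu$ by an equivalent polygonal function with few corners.
\item[Step 2.] At each corner we join two self-similar solutions by solving the equation from the axis, with $r$ as the evolution variable. For $\alpha>\frac{15}4$ this excites the growing mode that obstructs the construction in \cite{Wan24}. We cancel it by the quintic self-interaction of a short pulse.
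\item[Step 3.] We continue the solution to the light cone and beyond. Condition \eqref{crit} makes its energy finite.
\item[Step 4.] Solving from the cone towards the axis shows that \eqref{crit} is necessary.
\item[Step 5.] For $\alpha=\frac{15}4$ we place the soliton in two non-radial waves that push its scale in opposite directions, and we adjust the amplitude of one of them.
\end{itemize}

Unlike \cite{KST09,Wan24}, we use neither a high-order approximate solution nor a distorted Fourier transform. Several of our ideas have precedents.
\begin{itemize}
\item[(i)] Exchanging space and time is classical in one-dimensional control theory \cite{Zua93}, and Step 5 is in the spirit of Coron's return method \cite{Cor07}.
\item[(ii)] The self-similar solutions are analogues of those for wave maps \cite{Cot05,RR12}.
\item[(iii)] Radiation determines the rate in \cite{Jen17,JLR22}, and a sequence of packets drives the shape of a bubble in \cite{CHS26}.
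\item[(iv)] Step 4 is related to the channels of energy of \cite{DKM13}. The envelopes below imitate the frequency envelopes of \cite{Tao01}.
\end{itemize}

Sections \ref{s:axis} and \ref{s:junction} construct the junctions. Section \ref{s:nec} proves necessity, and Section \ref{s:two} treats $\alpha=\frac{15}4$. The proof is completed in Section \ref{s:proof}. We use the following notation.
\begin{itemize}
\item $k=\beta/2$, so that $\alpha=k^2-\frac14$, and $\alpha=\frac{15}4$ means $k=2$.
\item $D=r\partial_r$ (or $R\partial_R$), $p=t+r$, $q=t-r$, and $\jb y=(1+|y|^2)^{1/2}$.
\item $\mu=1/\lambda$. Admissibility gives $\mu'(t)\approx\mu(t)/t\to0$.
\item The \emph{envelope} of a positive sequence $(a_j)\in\ell^2$ is $a(T)=\sum_ja_j\min\{2^jT,(2^jT)^{-1}\}^{1/4}$. It lies in $L^2(dT/T)$, tends to $0$ as $T\to0$, and satisfies $a(T)\le a(T')\max\{T/T',T'/T\}^{1/4}$.
\end{itemize}

\section{Solving the radial equation from the axis}\label{s:axis}

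For radial $u$ write $u=r^{-1/2}\psi=r^{-1}v$. Then \eqref{NLW} becomes
\begin{equation}\label{rad}
\cP\psi+\psi^5=0,\qquad \cP=D^2-k^2-r^2\partial_t^2,
\end{equation}
and for any $\psi$ we have $v_{rr}-v_{tt}-\alpha r^{-2}v=r^{-3/2}\cP\psi$. The ground state becomes $Q(R)=R^{1/2}W_\alpha(R)$, with $|D^jQ|\lesssim Q\approx\min\{R^k,R^{-k}\}$. Set
$$[\psi]=|\psi|+|D\psi|+r|\psi_t|,\qquad \|\psi\|_{r,I}^2=\frac1r\int_I[\psi]^2(t,r)\,dt,\qquad \|\psi\|_r=\|\psi\|_{r,\R}.$$
The quadratic part of $\int\mathbf e[u]\,dx$ is comparable to $\int[\psi]^2dr/r$. On an interval $[r_1,r_2]$ with $r_2\ge2r_1$, this integral controls $\sup\psi^2$, and hence the sextic part. Similarly, $\sup_I|\psi(\cdot,r)|\lesssim\|\psi\|_{r,I}$ if $|I|\gtrsim r$.

If $v_{rr}-v_{tt}=F$, then $(\partial_r\mp\partial_t)(v_r\pm v_t)=F$. Consider the part $r_0\le r\le r_1$ of the characteristic triangle with base $I\times\{r_0\}$. For any non-characteristic segment $\Sigma$ in it, Minkowski's inequality gives
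\begin{equation}\label{transport}
\|\nabla_{t,r}v\|_{L^2(\Sigma)}\lesssim\|\nabla_{t,r}v(\cdot,r_0)\|_{L^2(I)}+\int_{r_0}^{r_1}\|F(\cdot,r)\|_{L^2}\,dr.
\end{equation}
The constant depends only on the slope of $\Sigma$.

In this section and the next, Sobolev norms are taken in $t$. Let
$$\mathcal C=\{|t|\le1+r\},\qquad I_f(r)=\int_0^r\rho^{-k}\|f(\cdot,\rho)\|_{H^4}\frac{d\rho}\rho .$$

\begin{lemma}[zero data on the axis]\label{l:S}
If $I_f(1)<\infty$, then $\cP w=f$ has a unique solution $w=\cS f$ on $0<r\le1$ with $\|w\|_{H^4}=o(r^k)$ as $r\to0$. It satisfies
$$\|w(\cdot,r)\|_{H^4}+\|Dw(\cdot,r)\|_{H^2}\lesssim r^kI_f(r).$$
If $f$ is supported in $\mathcal C$, then so is $w$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $t$ and put $\hat w(\xi,r)=\int_0^r\Gamma(\xi;r,\rho)\hat f(\xi,\rho)\,d\rho/\rho$. Here $D^2\Gamma=(k^2-r^2\xi^2)\Gamma$, with $\Gamma=0$ and $D\Gamma=1$ at $r=\rho$. The function $g=r^{-k}\Gamma$ solves $(r^{2k+1}g')'=-\xi^2r^{2k+1}g$. Up to the first zero of $g'$ we have $g'\le\rho^kr^{-2k-1}$, so $0\le g\le\rho^{-k}/2k$. Since $g'^2+\xi^2g^2$ is nonincreasing, this bound on $|g|$ persists. Thus $|\Gamma|\le(r/\rho)^k/2k$, which bounds $w$. The bound for $Dw$ follows from
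$$(D-k)w=r^{-k}\int_0^r\rho^k(f+\rho^2w_{tt})\frac{d\rho}\rho .$$
No nonzero solution of Bessel's equation is $o(r^k)$, which gives uniqueness. The support property is finite speed of propagation for the equation of $r^{1/2}w$.
\end{proof}

\begin{lemma}[self-similar solutions]
If $\ell(t)$ is affine with slope $b>0$, then
$$\Psi_\ell(t,r)=Q\Big(\frac{2r}{\ell+\sqrt{\ell^2-b^2r^2}}\Big)$$
solves \eqref{rad} in $\{0<br<\ell(t)\}$.
\end{lemma}

\begin{proof}
On functions of $s=br/\ell$ we have $D^2-r^2\partial_t^2=(\sqrt{1-s^2}\,s\partial_s)^2=(z\partial_z)^2$, where $z=s/(1+\sqrt{1-s^2})$. Moreover $\Psi_\ell=Q(2z/b)$.
\end{proof}

Now let $\ell_\pm=h+b_\pm t$ with $0<b_\pm\le b$, and let $L\ge1$ satisfy $bL\le h/20$. Let $m(t)\approx h$ be smooth on $|t|\le3L$, equal to $\ell_\pm$ for $\pm t\ge1$, with $\|m\|_{C^6[-1,1]}\lesssim h$. Fix a smooth partition of unity $\chi_++\chi_-=1$ with $\chi_\pm(t)=1$ for $\pm t\ge1$. On $|t|\le3L$, $0<r\le L$, define
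$$\Psi=Q(r/m)+\sum_\pm\chi_\pm\big(\Psi_{\ell_\pm}-Q(r/\ell_\pm)\big),\qquad e=\cP\Psi+\Psi^5.$$
The differences in the sum, and their $D$ and $\partial_t$ derivatives, are $O((br/h)^2Q(r/h))$. The error $e$ is supported in $|t|\le1$, and in $C^4([-1,1])$ we have
\begin{equation}\label{err}
e=-r^2\partial_t^2Q(r/m)+O\big((1+r^2)(br/h)^2Q(r/h)\big)=O\big(r^2Q(r/h)\big).
\end{equation}

\begin{lemma}[correction near the axis]\label{l:NL}
If $I_e(1)$ is small, then \eqref{rad} has a solution $\Psi+w$ on $0<r\le1$, with $w$ supported in $\mathcal C$ and
$$\|w\|_{H^4}+\|Dw\|_{H^2}\lesssim r^kI_e(1).$$
It depends continuously on $m\in C^6$. The constants do not depend on $h$.
\end{lemma}

\begin{proof}
We solve $w=-\cS[(\Psi+w)^5-\Psi^5+e]$. On the set $\|w\|_{H^4}\le r^k$, the nonlinearity is Lipschitz in $H^4$ with constant $O(\Lambda(r))$, where $\Lambda(r)=Q(r/h)^4+r^{4k}$. We have $\int_0^1\Lambda\,dr/r\lesssim1$. By Lemma \ref{l:S}, for large $C$ the map is a contraction on a small ball for the norm
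$$\sup_{r\le1}r^{-k}\exp\Big(-C\int_0^r\Lambda\frac{d\rho}\rho\Big)\|w(\cdot,r)\|_{H^4}.\qedhere$$
\end{proof}

\section{Junction of two self-similar solutions}\label{s:junction}

\begin{proposition}\label{junction}
Let $k\ne2$. There is $\gamma>0$ with the following property. Let $\ell_\pm=\mu_0+b_\pm t$, where $\mu_0>0$ and $0<b_-<b_+=b$ with $b$ small. Let $d>0$, and assume
$$b_+-b_-\ge b|\log b|^{-2},\qquad |\log b|^{-2}\le bd/\mu_0\le\tfrac1{20}.$$
Then \eqref{rad} has a $C^1$ solution $\psi$ on $|t|\le3d$, $0<r\le d$, equal to $\Psi_{\ell_\pm}$ for $\pm t\ge2d$, with $[\psi]=O(r^k)$ at the axis, such that
\begin{align}
\Big(\int_0^d[\psi-Q(r/\mu_0)]^2\frac{dr}r\Big)^{1/2}&\lesssim\frac{bd}{\mu_0}+b^\gamma &&\text{for }|t|\le3d,\label{ja}\\
\|\psi\|_{r,[-3d,3d]}&\lesssim b^\gamma&&\text{for }d|\log b|^{-2}\le r\le d.\label{jb}
\end{align}
\end{proposition}

The statement is invariant under dilations of $(t,r)$. We shall dilate so that $\mu_0$ becomes a suitable number $h$, and call the new value of $d$ $L$. The case $k>2$ needs three lemmas, in which we assume $k>2$.

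\subsection{The pulse}

For $c\in C_c^\infty(\R)$ put
$$P[c](t,r)=r^k\int_{-1}^1c(t+ry)\,d\varpi(y),$$
where $\varpi$ is the probability measure proportional to $(1-y^2)^{k-1/2}dy$. By Poisson's integral for the Bessel function, the Fourier transform of $P[c]$ in $t$ is $C_k|\xi|^{-k}J_k(r|\xi|)\hat c(\xi)$. Hence $\cP P[c]=0$.

Let $\mathcal V$ be the space of even real $c\in C_c^\infty$ whose moments of order at most $k+1$ vanish. Since $|J_k(x)|+|J_k'(x)|\lesssim x^{-1/2}$, every $c\in\mathcal V$ satisfies
\begin{equation}\label{Pdecay}
\|P[c](\cdot,r)\|_{H^1}\lesssim r^{-1/2},\qquad\|P[c]\|_r\lesssim1\qquad(r\ge1).
\end{equation}

\begin{lemma}\label{l:pulse}
There is $c_*\in\mathcal V$, supported in $[-\frac12,\frac12]$, with
$$\frac1{2k}\iint r^{-k}P[c_*]^5\,dt\,\frac{dr}r=1.$$
\end{lemma}

\begin{proof}
Suppose this quintic form vanished on $\mathcal V$. Differentiating it gives
$$\iint P[c]^4\,r^{-k}P[\tilde c]\,dt\,\frac{dr}r=0\qquad\text{for all }c,\tilde c\in\mathcal V.$$
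Take $c(0)=1$ and $\tilde c=c(\cdot/M)$, and let $M\to\infty$. Then $r^{-k}P[\tilde c]\to1$ boundedly, and $P[c]^4$ is integrable by \eqref{Pdecay}. So $P[c]=0$, a contradiction. A dilation and multiplication by a real constant give the support and the normalization.
\end{proof}

\begin{lemma}\label{l:Theta}
There are $A>0$ and a solution of $(D^2+2kD+5Q^4)\Theta=-A^{-1}R^{2-k}DQ$ with $\Theta(0)=0$, $\Theta(\infty)=1$ and $|D\Theta|\lesssim\min\{R^2,R^{-2}\}$.
\end{lemma}

\begin{proof}
First solve the equation without the factor $A^{-1}$, in the Volterra form
$$D\Theta_0=-R^{-2k}\int_0^R\rho^{2k}\big(5Q^4\Theta_0+\rho^{2-k}DQ\big)\frac{d\rho}\rho,\qquad\Theta_0(0)=0.$$
Both $Q^4$ and $R^{2-k}Q$ lie in $L^1(dR/R)$, so $\Theta_0$ is bounded by Gronwall's inequality. The formula then gives the bound on $D\Theta_0$. Let $A=\Theta_0(\infty)$ and $T=R^k\Theta_0$. Since $(D^2-k^2+5Q^4)DQ=0$, we have
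$$D(DQ\,DT-T\,D^2Q)=-R^2(DQ)^2.$$
Integration gives $2k^2A\lim_{R\to\infty}R^kQ=\int_0^\infty(DQ)^2R\,dR>0$. Take $\Theta=\Theta_0/A$.
\end{proof}

\subsection{The growing modes}

Let $J=\{j\in\mathbb Z:0\le j<k-1\}$, which contains $0$ and $1$. For $j\in J$ there is a solution
$$\pi_j=\sum_{0\le i\le j/2}\kappa_{ij}t^{j-2i}r^{2i-k},\qquad \kappa_{0j}=1,$$
of $\cP\pi_j=0$. Indeed, the recursion is $4i(i-k)\kappa_{ij}=(j-2i+2)(j-2i+1)\kappa_{i-1,j}$, and $i<k$. For $z$ supported in $\mathcal C$ define
$$\mathcal W_jz(r)=\frac1{2k}\int(\pi_jDz-zD\pi_j)\,dt.$$
Integrating by parts in $t$, and letting $r\to0$ for the second identity, we get
\begin{equation}\label{wr}
D\mathcal W_jz=\frac1{2k}\int\pi_j\,\cP z\,dt,\qquad \mathcal W_jP[c]=\int t^jc\,dt.
\end{equation}

\begin{lemma}\label{l:moments}
Let $z$ be $C^1$ on $1\le r\le L$ and supported in $\mathcal C$. Suppose that $\|z\|_{r=1}\le M$, $|\cP z|\le M$, and $|\mathcal W_jz(r)|\le Mr^{j+1-k}$ for $j\in J$. Then $\|z\|_r\le C_\sigma Mr^\sigma$ for every $\sigma>0$, with $C_\sigma$ independent of $L$.
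\end{lemma}

\begin{proof}
Let $n_j=r^{-j-1}\int t^jz\,dt$. For $j\in J$, the quantity $2kr^{k-1-j}\mathcal W_jz$ equals $(D+j+1+k)n_j$ plus a fixed linear combination of $n_i$ and $Dn_i$ with $i<j$. By induction, $|n_j|+|Dn_j|\lesssim M$ for $j\in J$. For $j\ge k-1$ we use
$$\big((D+j+1)^2-k^2\big)n_j=j(j-1)n_{j-2}+O_j(M).$$
Both characteristic roots are nonpositive. Hence $|n_j|\lesssim_{j,\sigma}Mr^\sigma$ for all $j$.

By compactness of $H^1_0(-2,2)\subset L^2$ and density of polynomials, for each $\ep'>0$ there are $N$ and $C$ such that
$$\|g\|_{L^2}\le\ep'\|g'\|_{L^2}+C\sum_{j\le N}\Big|\int t^jg\,dt\Big|,\qquad g\in H_0^1(-2,2).$$
Apply this to $z(r\,\cdot,r)$ with $\ep'=\sigma/2\alpha$. Put $v=r^{1/2}z$ and $E(r)=\|\nabla_{t,r}v(\cdot,r)\|_{L^2}$, so that $E(r)\approx\|z\|_r$. The energy inequality in the variable $r$ gives
$$DE\le\alpha r^{-1}\|v\|_{L^2}+2M\le\tfrac\sigma2E+C_\sigma Mr^\sigma.$$
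Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{junction}}

\underline{\textbf{Step 1}:} \emph{the case $k<2$.} Dilate so that $L=1$. Then $20b\le h\le b|\log b|^2$. Take $m=\chi_+\ell_++\chi_-\ell_-$ and $0<\gamma_0<\min\{k,2-k\}$. By \eqref{err},
$$I_e(1)\lesssim\int_0^1r^{2-k}(h/r)^{\gamma_0}\frac{dr}r\lesssim h^{\gamma_0}.$$
Lemma \ref{l:NL} gives a solution $\Psi+w$ with $[w]\lesssim h^{\gamma_0}r^k$.

\underline{\textbf{Step 2}:} \emph{parameters for $k>2$.} Let $\gamma_0=\min\{1,k-2\}$, and define $h$ and $\ep$ by
$$\ep^6=h^{\gamma_0},\qquad b_+-b_-=A^{-1}\ep^5h^{k-1}.$$
For small $b$, the hypotheses give $h^k\le b\le h^{k-1}$ and $L\le h^{-k}$. They also give $L\to\infty$ uniformly as $b\to0$. Fix $c_j\in C_c^\infty(-1,1)$ with $\int t^ic_j\,dt=\delta_{ij}$ for $i,j\in J$. Let $\theta=(\theta_j)_{j\in J}$ range over the box
$$\tfrac12\le\theta_0\le2,\qquad|\theta_1|\le\tfrac12,\qquad|\theta_j|\le M_0\quad(j\ge2),$$
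where $M_0=M_0(k)$ is chosen in Step 4. Put
$$c=\ep\theta_0c_*(\cdot-\theta_1)+\ep^5\Big(c_0+\sum_{j\in J,\ j\ge2}\theta_jc_j\Big),\qquad P_0=\ep\theta_0P[c_*(\cdot-\theta_1)].$$
Define $m$ by $m''=A^{-1}h^{k-1}c$ and $m=\ell_-$ for $t\le-1$. Since $\int c=\ep^5$ and $\int tc=0$, we have $m=\ell_+$ for $t\ge1$. Also $\|m/h-1\|_{C^6[-1,1]}\lesssim h^{k-2}$.

\underline{\textbf{Step 3}:} \emph{the region $r\le1$.} Write $R=r/h$ and $Q=Q(R)$. By \eqref{err},
$$r^{-k}e=A^{-1}c(t)R^{2-k}DQ+O_{H^4}(h^{k-2}R^{2-k}Q).$$
So $I_e(1)\lesssim\ep$, and Lemma \ref{l:NL} gives $w$ with $\|w\|_{H^4}+\|Dw\|_{H^2}\lesssim\ep r^k$. We claim that
\begin{equation}\label{data}
\big\|w-P[c]+\cS(P_0^5)\big\|_{r=1}\lesssim\ep^6.
\end{equation}
Write $P[c]=r^kg$, so that $g-c$ and $Dg$ are $O_{H^4}(r^2)$. Let $w_0=\Theta(R)P[c]$, which is $o(r^k)$ at the axis. Lemma \ref{l:Theta} gives
$$r^{-k}(\cP w_0+5Q^4w_0+e)=A^{-1}(c-g)R^{2-k}DQ+2D\Theta\,Dg+O_{H^4}(h^{k-2}R^{2-k}Q).$$
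Moreover
$$r^{-k}\big((\Psi+w)^5-\Psi^5-5Q^4w-w^5\big)=O_{H^4}(h^{k-2}Q^4+r^kQ).$$
Both right-hand sides are $O(h^{\gamma_0})$ in $L^1((0,1),dr/r;H^4)$. Therefore
$$w-w_0=-\cS\big[5Q^4(w-w_0)+w^5+f\big],\qquad I_f(1)\lesssim\ep^6.$$
Gronwall's inequality gives $\|w-w_0\|_{H^4}\lesssim r^k(\ep^6+\ep^5r^{4k})$. It follows that $I_{Q^4(w-w_0)}(1)\lesssim\ep^6$. It also follows that $\|w-P_0\|_{H^4}\lesssim r^k(\ep^5+|\Theta-1|)$, and so $I_{w^5-P_0^5}(1)\lesssim\ep^9+h\lesssim\ep^6$. Finally, $\Theta-1$ and $D\Theta$ are $O(h^2)$ at $r=1$. This proves \eqref{data}.

\underline{\textbf{Step 4}:} \emph{the region $1\le r\le L$.} Here $|\Psi|+|e|\lesssim h^k$ and $|P_0|\lesssim\ep$. Write $w=P_0+z$, and let $\bar z$ be the truncation of $z$ to $[-\ep^2,\ep^2]$. Starting from the Cauchy data at $r=1$, solve
\begin{equation}\label{trunc}
\cP z=-(\Psi+P_0+\bar z)^5+\Psi^5-e.
\end{equation}
The nonlinearity is globally Lipschitz. So a $C^1$ solution exists up to $r=L$, is supported in $\mathcal C$, and depends continuously on $\theta$. The right side of \eqref{trunc} is $-P_0^5+O(\ep^6)$. Also $\int_{|t|\le2r}|\pi_j|\,dt\lesssim r^{j+1-k}$, and the exponent is negative for $j\in J$. Thus \eqref{wr} and \eqref{data} give
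$$\mathcal W_jz(L)=\int t^jc\,dt-\frac1{2k}\int_0^L\!\!\int\pi_jP_0^5\,dt\,\frac{dr}r+O(\ep^6).$$
Recall that $\pi_0=r^{-k}$, $\pi_1=tr^{-k}$, and $c_*$ is even. By Lemma \ref{l:pulse}, uniformly in $\theta$ as $b\to0$,
$$\ep^{-5}\mathcal W_jz(L)\longrightarrow
\begin{cases}1-\theta_0^5,&j=0,\\-\theta_0^5\theta_1,&j=1,\\ \theta_j-B_j(\theta_0,\theta_1),&j\ge2,\end{cases}$$
where the $B_j$ are fixed continuous functions. Choose $M_0>\max|B_j|$. The $j$-th limit then has strictly opposite signs on the two faces of the box orthogonal to the $j$-th axis. By the Poincar\'e--Miranda theorem, for small $b$ there is $\theta$ with $\mathcal W_jz(L)=0$ for all $j\in J$.

For this $\theta$, integrating \eqref{wr} from $L$ gives $|\mathcal W_jz(r)|\lesssim\ep^5r^{j+1-k}$. Also $\|z\|_{r=1}\lesssim\ep^5$ by \eqref{data}. Lemma \ref{l:moments} with $\sigma=\gamma_0/6k$ yields $\|z\|_r\lesssim\ep^5L^\sigma\le\ep^4$. Hence $\bar z=z$, and $\Psi+w$ solves \eqref{rad}. By \eqref{Pdecay}, $\|w\|_r\lesssim\ep$. By \eqref{transport}, $\int_1^L[w]^2dr/r\lesssim\ep^2(\log L)^2$ at every time.

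\underline{\textbf{Step 5}:} \emph{conclusion.} In both cases $w$ vanishes for $|t|\ge2L$, and contributes at most a positive power of $b$ to \eqref{ja} and \eqref{jb}. For the background, $|\Psi_t|\lesssim Q(r/h)$ and
$$|D^i(\Psi-Q(r/h))|\lesssim(bL/h+h^{\gamma_0})Q(r/h),\qquad i=0,1.$$
In both cases $\int_0^Lr^2Q(r/h)^2dr/r\lesssim h^{2\gamma_0}$, which gives \eqref{ja}. In the range of \eqref{jb},
$$\|\Psi\|_{r,[-3L,3L]}\lesssim(L/r)^{1/2}(1+r)Q(r/h)\lesssim h^k|\log b|^C.$$
This gives \eqref{jb}. \qed

\section{A necessary condition on the rate}\label{s:nec}

\begin{proposition}\label{nec}
Let $\alpha>-\frac14$. If a radial one-bubble solution with admissible rate $\lambda$ exists, then \eqref{crit} holds.
\end{proposition}

\begin{proof}
Away from the axis $v$ solves a one-dimensional wave equation with locally bounded source. This justifies the energy identities and the representation formula below.

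Fix a small $\ep>0$, depending only on $k$. By \eqref{bubble}, we can choose $M$ large and then $p_0$ small so that, for $t\le2p_0$,
\begin{equation}\label{small}
M\mu'(t)<1,\qquad\sup_{M\mu(t)\le r\le t}|\psi|\le\ep,\qquad\int_{M\mu(t)}^t[\psi]^2\frac{dr}r\le\ep^2.
\end{equation}
In this region the energy density $\frac r2(\psi_t^2+\psi_r^2)+\frac1r(\frac{k^2}2\psi^2-\frac16\psi^6)$ is comparable to $[\psi]^2/r$.

Regard $v$ as a function of $(p,q)$. The energy in $r\ge t$ is bounded, so the flux through the cone $q=0$ is finite. Thus $v_p(\cdot,0)$ and $v(\cdot,0)/p$ lie in $L^2(0,p_0)$. Also $v_q(p_0,\cdot)\in L^2(0,p_0/2)$. For $j\ge0$, let $a_j$ be $2^{-j}$ plus the $L^2$ norms of these three functions on $[2^{-j},2^{1-j}]$. Let $a$ be the envelope of $(a_j)$. Then $|v(p,0)|\lesssim a(p)p^{1/2}$. We claim that
\begin{equation}\label{claim}
|v|\lesssim\omega:=a(p)\,p^{1/2}(p/r)^{k-1/2}\qquad\text{on }\Omega=\{M\mu(t)\le r\le t,\ p\le p_0\}.
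\end{equation}
At $r=M\mu(t)$ we have $\psi\to Q(M)>0$. So \eqref{claim} gives $(\mu(t)/t)^k\lesssim a(t)$, which implies \eqref{crit}.

Let $\mathcal K$ be the supremum of $|v|/\omega$ over the compact set $\Omega\cap\{p\ge p_1\}$, where $p_1>0$. We bound $\mathcal K$ independently of $p_1$. It is enough to consider points with $p\le p_0/2$ and $q>0$. By \eqref{small}, the rectangle $p\le p'\le p_0$, $0\le q'\le q$ lies in $\Omega$. Write $(t',\rho)$ for its points in the original coordinates.

The equation is $v_{pq}+\frac{\alpha}{4r^2}v=\frac{\psi^4}{4r^2}v$. The Riemann function of its left side is the Legendre function
$$\cR=\mathsf P_{k-1/2}(X),\qquad X=1+\frac{(p'-p)(q-q')}{2r\rho}=\frac{r^2+\rho^2-(t'-t)^2}{2r\rho}.$$
It solves the homogeneous equation in $(p',q')$ and equals $1$ on $p'=p$ and on $q'=q$. Integrating $(\cR v_{q'})_{p'}-(\cR_{p'}v)_{q'}$ over the rectangle gives
\begin{equation}\label{riem}
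v(p,q)=v(p,0)+\int_p^{p_0}\cR_{p'}v\big|_{q'=0}\,dp'+\int_0^q\cR v_{q'}\big|_{p'=p_0}\,dq'-\iint\cR\,\frac{\psi^4v}{4\rho^2}\,dp'dq'.
\end{equation}
Put $y=(t'-t)/\rho$, $Z=(1-p/p')(1-q'/q)$ and $\vartheta=\max\{0,\frac12-k\}<\frac12$. Then
$$\frac p{2r}Z\le X\le\frac pr,\qquad\frac\rho{2r}(1-|y|)\le X\le\frac\rho r.$$
Since $k>0$, we have $|\mathsf P_{k-1/2}(X)|+X|\mathsf P_{k-1/2}'(X)|\lesssim X^{k-1/2}$ for $X\ge1$. Hence
\begin{equation}\label{Rb}
|\cR|+X|\mathsf P'_{k-1/2}(X)|\lesssim\min\big\{(p/r)^{k-1/2}Z^{-\vartheta},\ (\rho/r)^{k-1/2}(1-|y|)^{-\vartheta}\big\}.
\end{equation}

\emph{The boundary terms.} After an integration by parts, the first two terms of \eqref{riem} equal
$$\cR v\big|_{(2p,0)}-\int_p^{2p}\cR v_{p'}\,dp'+\int_{2p}^{p_0}\cR_{p'}v\,dp'.$$
In the last integral $|X_{p'}|\le2Xp/p'^2$. Use the first bound in \eqref{Rb}, the Cauchy--Schwarz inequality on dyadic intervals, and $2\vartheta<1$. These terms and the third term of \eqref{riem} are then $O(\omega)$.

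\emph{The double integral over $\rho\ge t/10$.} Here $p'\approx\rho$. So this part is at most
$$C\ep^4\mathcal K(p/r)^{k-1/2}\iint Z^{-\vartheta}a(p')p'^{-3/2}\,dp'dq'\lesssim\ep^4\mathcal K\omega.$$

\emph{The double integral over $\rho\le t/10$.} Here $p'\approx p$. By the second bound in \eqref{Rb}, this part is at most
\begin{equation}\label{near}
C\mathcal K\omega\iint\psi^4(t+y\rho,\rho)(1-|y|)^{-\vartheta}\,dy\,\frac{d\rho}\rho,
\end{equation}
where $(1-|y|)\rho\ge r$ on the domain of integration. Apply the Sobolev inequality on $[\rho,2\rho]$ at time $t'$, and then the energy inequality in the characteristic trapezoid between the times $t'$ and $t$. This trapezoid lies in the region of \eqref{small}. We get
$$\psi^2(t+y\rho,\rho)\lesssim\int_{(1-|y|)\rho}^{3\rho}[\psi]^2(t,s)\frac{ds}s.$$
By Fubini's theorem and \eqref{small}, the integral in \eqref{near} is at most
$$C\ep^4\int_{-1}^1(1-|y|)^{-\vartheta}\log\frac3{1-|y|}\,dy\lesssim\ep^4.$$
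Altogether $\mathcal K\le C'+C\ep^4\mathcal K$, where $C$ depends only on $k$ and $C'$ is independent of $p_1$. This proves \eqref{claim}.
\end{proof}

\section{The case $\alpha=\frac{15}4$}\label{s:two}

In this section $k=2$ and $\mu=t^{1+\nu}$. Write $\cL=\cL_\alpha$, $W=W_\alpha$, $V=5W^4$, $H=\cL-V$ and $S(s)=\sin(s\sqrt\cL)/\sqrt\cL$. The rescaled variable is $y\in\R^3$, with $R=|y|$. We have $|D^jW|\lesssim\jb y^{-5/2}$. Define
$$\|f\|_X=\|\jb y^{-5/4}f\|_{L^6},\qquad\|g\|_Y=\|\jb y^{5/4}g\|_{L^2}.$$
H\"older's inequality gives $Y\subset L^{6/5}$ and
\begin{equation}\label{holder}
\|W^{5-n}f_1\cdots f_n\|_Y\lesssim\|f_1\|_X\cdots\|f_n\|_X,\qquad n=1,2,3.
\end{equation}

\subsection{The linearized operator}

On spherical harmonics of degree $l$, the number $k$ is replaced by $k_l=\sqrt{4+l(l+1)}$. The operator $-D^2-5Q^4$ on $L^2(dR/R)$ has the eigenfunctions $Q^3$ and $DQ$, with eigenvalues $-36$ and $-4$. They have no zero and one zero respectively, so these are the two lowest eigenvalues. Since $k_l^2\ne36$ for all $l$, the kernel of $H$ in $\dot H^1$ is spanned by $\Lambda W=(\frac12+D)W$.

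\begin{lemma}[local decay]\label{l:decay}
We have $\|S(s)\|_{Y\to X}\lesssim\jb s^{-5/4}$.
\end{lemma}

\begin{proof}
The operators $S(s):L^2\to L^6$ are uniformly bounded. In view of the weights, it suffices to show that the kernel of $S(s)$ is $O(s^{-2})$ for $R,R'\le s/4$ (compare \cite{CT82}). By the Hankel transform, its component of degree $l$ is the imaginary part of the limit, as $\zeta\to-is$ with $\operatorname{Re}\zeta>0$, of
$$(RR')^{-1/2}\int_0^\infty e^{-\zeta\xi}J_{k_l}(R\xi)J_{k_l}(R'\xi)\,d\xi.$$
For real $\zeta>R+R'$, expand the Bessel functions and integrate term by term. The absolute values of the terms of $J_\kappa(x)$ sum to at most $(x/2)^\kappa e^x/\Gamma(\kappa+1)$, and $\Gamma(2\kappa+1)\le4^\kappa\Gamma(\kappa+1)^2$. So the resulting series in negative powers of $\zeta$ converges for $|\zeta|>R+R'$, and is bounded by
$$(RR')^{k_l-1/2}(|\zeta|-R-R')^{-2k_l-1}.$$
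By analytic continuation and $k_l\ge l+\frac12$, the component is at most $4^{1-l}s^{-2}$. Multiply by $2l+1$ and sum over $l$.
\end{proof}

Put $M(\xi)=1-\int_0^\infty e^{i\xi s}VS(s)\,ds=1-V(\cL-(\xi+i0)^2)^{-1}$, acting on $Y$.

\begin{lemma}\label{l:symbol}
The operator $M(\xi)$ is invertible for real $\xi\ne0$. The range of $M(0)$ is $\{g\in Y:\int g\Lambda W=0\}$.
\end{lemma}

\begin{proof}
The operators $VS(s):L^2\to Y$ are compact and norm continuous in $s$. By Lemma \ref{l:decay}, $M(\xi)$ is therefore Fredholm of index $0$. Suppose $M(\xi)g=0$, and let $f=(\cL-(\xi+i0)^2)^{-1}g$. Then $g=Vf$ and $Hf=\xi^2f$.

Let $\xi\neq0$. Each spherical harmonic component of $Rf$ is square integrable at $0$. As $k_l\ge2$, it is a multiple of the real regular solution of the radial equation. The components of $Rg$ lie in $L^1(dR)$, so the Green's function shows that it is $Ce^{i\xi R}+o(1)$ at infinity. These two facts force it to vanish.

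For $\xi=0$ we have $f\in\dot H^1$, so the kernel is spanned by $V\Lambda W$. Finally, $\Lambda W=\cL^{-1}V\Lambda W$ annihilates the range.
\end{proof}

Fix a real spherical harmonic $\mathsf Y\ne0$ of degree $4$. Let $\phi_\omega=R^{-1}\varphi(R,\omega)\mathsf Y$ solve $H\phi_\omega=\omega^2\phi_\omega$, with $\varphi\sim R^{k_4+1/2}$ at $0$.

\begin{lemma}[two opposite forces]
The integral $\int W^3\Lambda W\phi_\omega^2\,dy$ is negative for small $\omega>0$ and positive for large $\omega$.
\end{lemma}

\begin{proof}
The function $W^3\Lambda W$ is negative for $R>1$ and has size $R^{-10}$ at infinity. Since $\phi_0\notin\dot H^1$, we have $|\varphi(R,0)|\approx R^{\sqrt{24}+1/2}$ at infinity. By Fatou's lemma, the integral tends to $-\infty$ as $\omega\to0$.

For large $\omega$, the outgoing Green's function of $-\partial_R^2+(k_4^2-\frac14)R^{-2}-\omega^2$ is uniformly $O(1/\omega)$, and $V\in L^1(dR)$. By a Neumann series, a complex multiple of $\varphi$ equals $\sqrt{\omega R}\,J_{k_4}(\omega R)+O(1/\omega)$ uniformly in $R$. Its squared modulus tends weakly-$*$ to $1/\pi$. It remains to note that $\int_0^\infty W^3\Lambda W\,dR=\frac14\int_0^\infty W^4\,dR>0$.
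\end{proof}

Choose $0<\omega_1<\omega_2$ and a real even $\zeta\in C_c^\infty(\R\setminus\{0\})$ so that $f_i=\zeta(\omega_i)\phi_{\omega_i}$ satisfies
\begin{equation}\label{forces}
\int W^3\Lambda Wf_i^2\,dy=(-1)^i,\qquad i=1,2.
\end{equation}
The wave packet $K(s,y)=\frac1{2\pi}\int e^{is\omega}\zeta(\omega)\phi_{|\omega|}(y)\,d\omega$ is real and even in $s$. It solves $(\partial_s^2+H)K=0$, and for every $N$,
\begin{equation}\label{packet}
|K|+|\nabla_{s,y}K|\lesssim_N\jb y^{-1}\jb{|s|-|y|}^{-N}.
\end{equation}
To see this, write $\varphi=\operatorname{Re}(e^{i\omega R}B(R,\omega))$ for $R\ge1$, using the Jost solution. All $\omega$-derivatives of $B$ and $\partial_RB$ are bounded on the support of $\zeta$. Indeed, one truncates the formal series in $1/R$ at high order and solves the Volterra equation for the remainder, in which each $\omega$-derivative costs at most one power of $R$. Integration by parts in $\omega$ now gives \eqref{packet}. In particular, $K\in L^1(\R;X)$.

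\subsection{The model equation}

For real $g\in L^\infty(\R;Y)$ and $m\in L^\infty(\R)$, set
\begin{gather*}
\cM g(\tau)=g(\tau)-\int_0^\infty VS(s)g(\tau+s)\,ds,\qquad a_m(\tau)=\cos\omega_1\tau+(1+m(\tau))\cos\omega_2\tau,\\
\Phi(g,m)=\cM g-10W^3(K*a_m)^2\in L^\infty(\R;Y).
\end{gather*}
The convolution is in $\tau$.

\begin{proposition}\label{model}
There is $g_0$ with $\Phi(g_0,0)=0$, and $d\Phi(g_0,0)$ has a bounded right inverse.
\end{proposition}

\begin{proof}
We may work with complex functions and take real parts at the end. The symbol of $\cM$ is $M(\xi)$. Since $K*a_0=\sum_if_i\cos\omega_i\tau$, the function $10W^3(K*a_0)^2$ is a trigonometric polynomial in $\tau$. Its mean $5W^3(f_1^2+f_2^2)$ is orthogonal to $\Lambda W$ by \eqref{forces}. Lemma \ref{l:symbol} gives $g_0$, one frequency at a time.

The derivative has the form
$$(g,m)\mapsto\cM g-B_0*m-\sum_\omega e^{i\omega\tau}B_\omega*m,\qquad B_0,B_\omega\in L^1(\R;Y).$$
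Here $\omega$ runs over the nonzero numbers $\pm2\omega_2$ and $\pm\omega_1\pm\omega_2$, and $\int B_0\,d\tau=10W^3f_2^2$.

We use the proof of Wiener's lemma, in operator-valued form as in \cite{BG12}. Let $\mathcal A$ be a constant operator plus a convolution with an integrable kernel. Suppose that its symbol $A(\xi_0)$ has a bounded right inverse $T$. Let $\chi_0\in C_c^\infty$ equal $1$ near $0$, and put $D_\tau=-i\partial_\tau$. By dominated convergence, the kernel of
$$\mathcal E=\chi_0\big((D_\tau-\xi_0)/\ep\big)\big(\mathcal A-A(\xi_0)\big)T$$
tends to $0$ in $L^1$ as $\ep\to0$. Hence, for small $\ep$ and every cutoff $\chi$ supported close enough to $\xi_0$,
$$\mathcal A\,T(1+\mathcal E)^{-1}\chi(D_\tau)=\chi(D_\tau).$$
For $\mathcal A=\cM$ the same argument works near $\xi=\infty$, with $T=1$ and $\mathcal E=(1-\chi_0(\ep D_\tau))(\cM-1)$. By Lemma \ref{l:symbol} and a partition of unity, $\cM$ has a bounded right inverse on functions whose spectrum avoids a fixed neighbourhood of $0$.

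By \eqref{forces}, the symbol of $(g,m)\mapsto\cM g-B_0*m$ at $0$ is onto. So, given $f$, we can solve $\cM g-B_0*m=\chi(D_\tau)f$, where $\chi=1$ near $0$ has small support and $m$ has spectrum in that support. The remaining terms $(1-\chi(D_\tau))f$ and $e^{i\omega\tau}B_\omega*m$ have spectrum away from $0$. We remove them by changing $g$.
\end{proof}

\subsection{The perturbed equation}

Let $\tau=\tau(t)=t^{-\nu}/\nu$, so that $dt=-\mu\,d\tau$ and $t/\mu=\nu\tau$. We work on $0<t\le t_0$, with $\tau_0=\tau(t_0)$ large, and $o(1)$ refers to $\tau_0\to\infty$. Denote by $t_\sigma$ and $\mu_\sigma$ the values of $t$ and $\mu$ at $\tau=\sigma$. Put $W_\mu=\mu^{-1/2}W(\cdot/\mu)$, $V_\mu=5W_\mu^4$, and
$$f^\flat(\tau,y)=\mu^{1/2}f(t,\mu y),\qquad g^\sharp(t,x)=\mu^{-5/2}\tau^{-3/2}g(\tau,x/\mu).$$
For $T>0$ let $\Gamma_T=\{0<t\le t_0,\ t+|x|\le T\}$ and $\tau_T=\max\{\tau(T),\tau_0\}$. Define
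$$\|F\|_{\mathcal F}=\sup_{T>0}\tau_T^{7/4}\|F\|_{L^1L^2(\Gamma_T)},\qquad GF(t)=\int_0^tS(t-t')F(t')\,dt'.$$
We use the Strichartz estimate of \cite{BPST03} (see also \cite[Proposition 2.5]{MMZ20}), which holds in particular for $\alpha>0$:
\begin{equation}\label{str}
\|\nabla_{t,x}GF\|_{L^\infty L^2}+\|GF\|_{L^4L^{12}}\lesssim\|F\|_{L^1L^2}.
\end{equation}
By finite speed of propagation, $GF$ on $\Gamma_T$ depends only on $F$ on $\Gamma_T$.

\begin{lemma}\label{l:G}
If $\|g\|_{L^\infty Y}+\|F\|_{\mathcal F}\le1$, then $\|g^\sharp+F\|_{L^1L^2(\Gamma_T)}\lesssim\tau_T^{-1/2}$. Moreover, for $\tau\ge\tau_0$, the function $\varepsilon=G(g^\sharp+F)$ satisfies
$$\|\varepsilon^\flat\|_X\lesssim\tau^{-5/4},\qquad\|g-\tau^{3/2}V\varepsilon^\flat-\cM g\|_Y=o(1),$$
uniformly in $\tau$, $g$ and $F$.
\end{lemma}

\begin{proof}
The first bound is a change of variables. For $GF$, apply \eqref{str} on $\Gamma_{2t}$ where $|x|\le t$, and use the weights and the global bound where $|y|\ge\nu\tau$. This gives $\|(GF)^\flat\|_X\lesssim\tau^{-5/4}$ and $\|V(GF)^\flat\|_Y\lesssim\tau^{-7/4}$. By scaling,
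$$\tau^{3/2}(Gg^\sharp)^\flat(\tau)=\int_\tau^\infty\Big(\frac\tau\sigma\Big)^{3/2}S\Big(\frac{t-t_\sigma}\mu\Big)U_{\mu_\sigma/\mu}\,g(\sigma)\,d\sigma,\qquad U_\theta g=\theta^{-3/2}g(\cdot/\theta).$$
Here $\|U_\theta\|_{Y\to Y}\le1$ for $\theta\le1$, and $(t-t_\sigma)/\mu\gtrsim\min\{\sigma-\tau,\tau\}$. By Lemma \ref{l:decay} the integral is bounded in $X$, and the part $\sigma-\tau\ge s_0$ is $O(s_0^{-1/4}+\tau^{-1/4})$.

For $s=\sigma-\tau\le s_0$ we have $(t-t_\sigma)/\mu\to s$ and $\mu_\sigma/\mu\to1$ uniformly as $\tau\to\infty$. The operators $VS(s):L^2\to Y$ are compact and norm continuous, and $U_\theta^*\to1$ strongly as $\theta\to1$. So, after multiplication by $V$, the operator in the integrand tends to $VS(s)$ in norm. Now let $s_0\to\infty$.
\end{proof}

\begin{lemma}[the control wave]\label{l:z}
There is a linear map from $a\in L^\infty(\R)$ to functions $z$, with $(z,z_t)\in C([0,t_0];\dot H^1\times L^2)$, such that uniformly for $\|a\|_\infty\lesssim1$:
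\begin{itemize}
\item[(a)] $\sup_t\int_{|x|\le T-t}\mathbf e[z]\,dx+\|z\|_{L^4L^{12}(\Gamma_T)}\lesssim\tau_T^{-1/2}$;
\item[(b)] $\|\tau^{3/4}z^\flat-K*a\|_X=o(1)$ for $\tau\ge\tau_0$;
\item[(c)] $\partial_t^2W_\mu+(\partial_t^2+\cL-V_\mu)z=e_1^\sharp+e_2$, where $e_1$ and $e_2$ are affine in $a$, and $\|e_1\|_{L^\infty Y}+\|e_2\|_{\mathcal F}=o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an even cutoff $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Put
$$K_\sigma=\Big(1-\prod_\pm\Big(1-\chi\Big(\frac{s\pm|y|}{\sqrt\sigma}\Big)\Big)\Big)K,\qquad z=\int_{\tau_0/2}^\infty\frac{a(\sigma)}{\sigma^{3/4}\mu_\sigma^{1/2}}K_\sigma\Big(\frac{t-t_\sigma}{\mu_\sigma},\frac x{\mu_\sigma}\Big)d\sigma.$$
Let $\tau_\pm$ and $\mu_\pm$ be the values of $\tau$ and $\mu$ at $t\pm r$. On the support of the integrand, $|t\pm r-t_\sigma|\le\mu_\sigma\sqrt\sigma\ll t_\sigma$ for one of the signs. For that sign, $\sigma\approx\tau_\pm$ and $|t\pm r-t_\sigma|/\mu_\sigma\approx|\sigma-\tau_\pm|$. So \eqref{packet} gives
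\begin{equation}\label{zpt}
|z|\lesssim\frac{\tau_+^{-3/4}\mu_+^{1/2}}{\mu_++r},\qquad|\nabla_{t,x}z|\lesssim\sum_\pm\frac{\tau_\pm^{-3/4}\mu_\pm^{-1/2}}{\mu_\pm+r},
\end{equation}
where a term is omitted unless $0<t\pm r\le Ct_0$. These bounds remain true with absolute values inside the integral.

(a) The gradient contributes at most $C\int_{\tau_T}^\infty\sigma^{-3/2}d\sigma$ to the energy. The other terms of $\mathbf e[z]$ are smaller by \eqref{zpt}. On a shell $t+r\approx T$, the $L^4L^{12}$ norm is $O(\tau(T)^{-3/4+1/4})$, and we sum over dyadic shells. The part $\sigma\ge\sigma_0$ of the integral has energy $O(\sigma_0^{-1/2})$, which gives continuity in time.

(b) For bounded $y$, the difference tends to $0$ uniformly, by \eqref{packet} and dominated convergence in the variable $\sigma-\tau$. For $|x|\le t$ both terms are $O(\jb y^{-1})$, and $K*a$ obeys this bound everywhere. By (a), the region $|x|\ge t$ contributes $O(\tau^{3/4-5/4})$ to the norm of the first term.

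(c) There are three errors. We put the first two into $e_1^\sharp$ on $|x|\le t/2$ and into $e_2$ elsewhere.

The first is $\partial_t^2W_\mu=O(\mu^{-5/2}\tau^{-2}\jb y^{-5/2})$. It contributes $O(\tau^{-1/4})$ to $\|e_1\|_Y$, and $O(\tau_T^{-2})$ to $\|e_2\|_{L^1L^2(\Gamma_T)}$.

The second is the integral defining $z$ with the extra factor $V_{\mu_\sigma}-V_\mu$. For $|x|\le t/2$ this factor is $O(\mu^{-2}\tau^{-1}|\sigma-\tau|\jb y^{-10})$, so the contribution to $e_1$ is $O(\tau^{-1/4}\jb y^{-10})$. For $|x|\ge t/2$ the factor is $O(\tau_+^{-8}r^{-2})$, and \eqref{zpt} gives $O(\tau_T^{-8})$ in $L^1L^2(\Gamma_T)$.

The third comes from derivatives of the cutoff, and we put it into $e_2$. For each $\sigma$ it is supported in $t+r\ge t_\sigma/2$. By \eqref{packet}, its $L^1L^2$ norm is $O(\sigma^{-N}/\mu_\sigma)$ for every $N$. So it contributes $O(\tau_T^{-8})$ on $\Gamma_T$.
\end{proof}

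\begin{proposition}\label{two}
Theorem \ref{main}(i) holds for $\alpha=\frac{15}4$.
\end{proposition}

\begin{proof}
Seek $u=W_\mu+\eta$ with $\eta=z+\varepsilon$, where $z$ corresponds to $a_m$ and $\varepsilon=G(g^\sharp+F)$. Equation \eqref{NLW} holds if
\begin{align*}
F&=5W_\mu\eta^4+\eta^5-e_2,\\
g&=\tau^{3/2}\big(V\varepsilon^\flat+10W^3(\eta^\flat)^2+10W^2(\eta^\flat)^3\big)-e_1\qquad(\tau\ge\tau_0).
\end{align*}
Let $(g,m,F)$ lie in a bounded subset of $L^\infty Y\times L^\infty\times\mathcal F$. By \eqref{str} and the last two lemmas,
$$\|5W_\mu\eta^4+\eta^5\|_{L^1L^2(\Gamma_T)}\le\|5W_\mu+\eta\|_{L^\infty L^6}\|\eta\|_{L^4L^{12}(\Gamma_T)}^4\lesssim\tau_T^{-2},$$
and $\tau^{3/4}\eta^\flat=K*a_m+o(1)$ in $X$. In view of \eqref{holder}, the system takes the form
$$F=\mathcal N_1(g,m,F),\qquad\Phi(g,m)=\mathcal N_2(g,m,F).$$
We set $\mathcal N_2=0$ for $\tau<\tau_0$ and impose the second equation on all of $\R$. The maps $\mathcal N_i$ are polynomial of degree at most $5$, and are $o(1)$ on bounded sets. Hence so are their derivatives.

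Let $\mathcal T$ be the right inverse from Proposition \ref{model}, and put $(g,m)=(g_0,0)+\mathcal Tf$. Then $\Phi(g,m)$ equals $f$ plus a bounded quadratic expression in $f$. For large $\tau_0$, the contraction principle gives a solution $(f,F)$ in a small ball.

By Lemma \ref{l:z}(a), Lemma \ref{l:G} and \eqref{str},
$$\int_{|x|<t}\mathbf e[\eta]\,dx\lesssim\tau^{-1/2},\qquad\int_{\R^3}\mathbf e[\eta]\,dx\lesssim\tau_0^{-1/2}.$$
Also $\|\partial_tW_\mu\|_{L^2}\to0$ and $\int_{|x|\ge t}\mathbf e[W_\mu]\,dx\to0$. This proves \eqref{bubble} and \eqref{ext}. Since $(\eta,\eta_t)$ has a limit in the energy space as $t\to0$, the origin is the only blow-up point.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The rates $t^{-1-\nu}$ are admissible and satisfy \eqref{crit}. By Propositions \ref{nec} and \ref{two}, it remains to construct the radial solution in (ii) when $k\ne2$ and \eqref{crit} holds. With $b_j=2^j\mu(2^{-j})$, that condition reads $\sum b_j^{2k}<\infty$. Only large $j$ are considered. Choose integers $N_j\to\infty$ so slowly that
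$$N_j\le N_{j+1}\le N_j+1,\qquad N_j\le|\log b_j|,\qquad\sum_je^{N_j}b_j^{2k}<\infty.$$

\underline{\textbf{Step 1}:} \emph{a polygonal scale.} Divide $[2^{-j},2^{1-j}]$ into $N_j$ equal intervals. On each of them let $\tilde\mu'$ be the largest number $e^{-\sqrt n}$, $n\in\mathbb N$, that does not exceed the value of $\mu'$ at the left endpoint. Let $\tilde\mu(0)=0$. For each $\ep>0$ and small $t$ we have $(1-\ep)\mu'((1-\ep)t)\le\tilde\mu'(t)\le\mu'(t)$. Integrating and using $t\mu'\lesssim\mu$, we get $\tilde\mu/\mu\to1$.

At a corner $t_*\in[2^{-j},2^{1-j})$, the slopes $b_-<b_+=:b(t_*)$ are comparable to $b_j$, and $b_+-b_-\gtrsim b_+/|\log b_+|$. Each number $e^{-\sqrt n}$ equals $b(t_*)$ for at most one corner. Hence
\begin{equation}\label{few}
\sum_{t_*}b(t_*)^\sigma<\infty\qquad\text{for every }\sigma>0.
\end{equation}

\underline{\textbf{Step 2}:} \emph{the solution near the axis.} Apply Proposition \ref{junction} at each corner, with $\mu_0=\tilde\mu(t_*)$ and $d=2^{-j}/(20N_j)$. Its hypotheses hold because $bd/\mu_0\approx1/N_j$. The intervals $|t-t_*|\le3d$ are disjoint. Between them use $\Psi_\ell$, where $\ell$ is the corresponding affine piece of $\tilde\mu$. This defines a $C^1$ solution $\psi$ near the axis.

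Let $\rho_j=2^{-j}N_j^{-2}$ and $I_j=[2^{-j}/K,2^{-j}K]$, where $K$ is a large constant fixed below. For large $j$, the solution is defined on $I_j\times(0,\rho_j]$. Away from the junctions, $[\psi]\lesssim Q(r/\mu)$ and $[\psi-Q(r/\mu)]=o(1)Q(r/\mu)$ on this set. Together with \eqref{ja}, this gives
\begin{equation}\label{inner}
\sup_{2^{-j}\le t\le2^{1-j}}\int_0^{\rho_j}[\psi-Q(r/\mu(t))]^2\frac{dr}r\longrightarrow0.
\end{equation}
Together with \eqref{jb}, it gives
$$\|\psi\|_{\rho_j,I_j}\lesssim a_j^0:=N_j^{2k+1}b_j^k+\sum_{1/(2K)\le2^jt_*\le2K}b(t_*)^\gamma.$$
By \eqref{few} and the choice of $N_j$, the sequence $(N_j^Ca_j^0)$ lies in $\ell^2$ for every $C$.

\underline{\textbf{Step 3}:} \emph{away from the cone.} Fix $n\in C_c^\infty(\R)$ with $n(\psi)=\psi^5$ near $0$ and $|n(\psi)|\le k^2|\psi|/2$. From now on we solve $\cP\psi+n(\psi)=0$. In terms of $v$, this reads $v_{pq}=f(r,v)$, where $f(r,0)=0$ and $|\partial_vf|\le C_0r^{-2}$. All solutions obtained below have small $|\psi|$, so they solve \eqref{rad}.

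Fix a small $\theta>0$ depending only on $C_0$. Then choose $K\ge10$ so that the characteristic triangle over $I_j\times\{\rho_j\}$ contains
$$\Omega_j=\{2^{-j}\le t\le2^{1-j},\ r\ge\rho_j,\ q\ge\theta p\}.$$
Solve in this triangle with $r$ as the evolution variable. By \eqref{transport} and Gronwall's inequality, the norm $\|\psi\|_{r,I}$ on its sections is at most $C(r/\rho_j)^Ca_j^0$. Apply \eqref{transport} once more. With $a_j=N_j^Ca_j^0$ for a suitable $C$, the following are $O(a_j)$ on $\Omega_j$:
\begin{itemize}
\item the supremum of $|\psi|$;
\item the quantity $(\int[\psi]^2dr/r)^{1/2}$ at each time;
\item the $L^2$ norm of $\nabla v$ on the line $q=\theta p$.
\end{itemize}
By uniqueness for the evolution in $r$, the solutions for different $j$ agree with each other and with the solution of Step 2. Let $a$ be the envelope of $(a_j)$.

\underline{\textbf{Step 4}:} \emph{up to the cone.} In the wedge $0\le q\le\theta p$, for small $p>0$, we solve
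$$v(p,q)=v(p,\theta p)-\int_q^{\theta p}v_q(q'/\theta,q')\,dq'-\int_q^{\theta p}\!\!\int_{q'/\theta}^pf\,dp'\,dq'.$$
The first two terms are given by Step 3. They are $O(a(p)p^{1/2})$, by the Cauchy--Schwarz inequality on dyadic intervals. We have $r\approx p$ in the wedge, and
$$\int_0^p\theta p'\cdot p'^{-2}\cdot a(p')p'^{1/2}\,dp'\le4\theta a(p)p^{1/2}.$$
So, for small $\theta$, the last term is a contraction for the norm $\sup|v|/(a(p)p^{1/2})$. We obtain a solution that is continuous up to $q=0$, with $|\psi|\lesssim a(p)$. Differentiating the integral equation gives
$$v_q(p,q)=v_q(q/\theta,q)+O(a(q)q^{-1/2}),\qquad v_p(p,q)=v_p(p,\theta p)+O(a(p)p^{-1/2}).$$
Hence the energy in the wedge at time $t$, and the flux through the cone up to time $t$, are at most
$$C\int_0^{2t}a(T)^2\frac{dT}T\longrightarrow0.$$
For $t\approx2^{-j}$ we also have $\int_{\rho_j}^t[Q(r/\mu)]^2dr/r\lesssim(N_j^2b_j)^{2k}\to0$. Combined with \eqref{inner} and Step 3, this proves \eqref{bubble}.

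\underline{\textbf{Step 5}:} \emph{outside the cone.} Fix a small $t_0$. For $r\ge t_0$ prescribe
$$\psi(t_0,r)=\psi(t_0,t_0)\max\{2-r/t_0,0\},\qquad\psi_t(t_0,r)=0.$$
Solve $v_{pq}=f(r,v)$ in $\{0<t\le t_0,\ r\ge t\}$, with these data and the values already found on $r=t$. Since $f$ is globally Lipschitz in $v$ away from $r=0$, d'Alembert's formula and Picard iteration give a finite energy solution. It extends to $t=0$ for $r>0$.

Let $U(\psi)=\int_0^\psi(k^2s-n(s))\,ds\approx\psi^2$, and let
$$E(t)=\int_t^\infty\Big(\frac r2(\psi_t^2+\psi_r^2)+\frac{U(\psi)}r\Big)dr.$$
The energy identity reads
$$E(t)=E(t_0)+\int_t^{t_0}\Big(\frac s2(\psi_t+\psi_r)^2+\frac{U(\psi)}s\Big)(s,s)\,ds.$$
By Step 4, the right side tends to $0$ with $t_0$, uniformly in $t$. Since $\sup_{r\ge t}\psi^2\lesssim E(t)$, the function $\psi$ solves \eqref{rad}, and \eqref{ext} holds for small $t_0$.

The inner and outer pieces agree on the characteristic $r=t$, so they form a weak solution in $r>0$. Continuity in the energy norm follows from d'Alembert's formula away from the axis. Near the axis it follows from the bound $[\psi]=O(r^k)$, which is locally uniform in $t$. Finally, $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1(\R^3)$, so $u=r^{-1/2}\psi$ solves \eqref{NLW} across $r=0$.
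\end{proof}

\end{document}
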